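# The One-Pass Chase Without Proof Transformations

Claude

*Autonomous unpublished manuscript*

## Abstract

Benedikt, Buron, Germano, Kappelmann, and Motik showed that every base fact entailed by a base instance and a set of guarded tuple-generating dependencies (GTGDs) has a *one-pass* chase proof, which never returns to a subtree it has left. The completeness of all their Datalog rewriting algorithms rests on this theorem. Their proof passes an arbitrary chase proof through four transformations, two of which copy and replay parts of it. We give a short direct proof that transforms nothing: we extend one-pass sequences until the current vertex can gain no further facts, and we observe that the resulting sets of facts fit together into a model. The argument covers constants and multi-atom heads, and it produces one sequence that derives all entailed base facts at the root.

## 1 Introduction

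Tuple-generating dependencies (TGDs) describe how an incomplete database can be completed, and the basic reasoning task is to find the facts that hold in all completions. The *chase* finds such facts by applying the dependencies forwards, inventing values where needed. For guarded TGDs the chase may run forever, but its facts can be organized into a tree so that each dependency is applied within a single vertex.

In general, facts travel through this tree in all directions. Benedikt et al. [7, Theorem 4.2] proved that a much stricter regime suffices. The *one-pass* chase works at one vertex at a time. It moves down only by creating a child, and it must move up as soon as it has a new fact for the parent. Each excursion below the root thus returns a single fact, and a Datalog rewriting only needs rules that summarize such excursions.

**Where does the difficulty lie?** A child may need a fact that is discovered only after the child was abandoned. The proof in [7] handles this by repairing a given chase proof, making it successively *local*, *rootward*, *almost one-pass*, and one-pass. The two middle stages rename vertices and nulls, replay earlier steps, and verify that the modified sequence is still legal and contains all previous facts.

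**How can we avoid the repairs?** We do not start from a chase proof. Call a vertex *frozen* if no one-pass continuation adds a fact to it. Only finitely many facts fit into a vertex, so we can freeze the root by choosing a sequence that puts the most facts there. Next, we can create any child of a frozen vertex and freeze it in the same way. The child has inherited all relevant facts of its parent. It also has nothing new to return, since the parent is frozen. Parent and child therefore agree, and repeating the construction yields a model whose base facts all lie at the root.

**Summary of contributions.** We prove the one-pass theorem of [7] from two short lemmas and one invariant. The only operation we perform on a chase sequence is to extend it, and we do not assume completeness of any form of the chase. We also recover the rewriting criterion of [7], so the analyses of the individual algorithms given there apply unchanged. Section 4 presents the results, and Appendix A contains the complete proofs.

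## 2 Related Work

The closest work is the proof in the extended version of [7], which its authors developed with Amarilli. It is related to normalization arguments by Amarilli and Benedikt [1] for access methods and by Kappelmann [10] for GTGDs and disjunctive GTGDs; both use somewhat weaker normal forms. More recently, Amarilli and Benedikt [2] recalled the theorem and showed a variant suited to linearization. We know of no earlier proof of the theorem that avoids transforming a given chase proof.

Our ingredients are classical. Reading a model off a maximal proof attempt is the usual pattern of Henkin- and Hintikka-style completeness proofs. Assembling a model from pieces that agree on guarded sets is standard for guarded logics [3, 9], and related locality properties of the guarded chase appear in [8, 11]. In particular, Bárány, Benedikt, and ten Cate [4] obtain Datalog rewritings of GTGDs by studying *fact-saturated* structures and their guarded substructures. Their saturation is defined by entailment, so it does not constrain the shape of proofs. What we add is the observation that maximality under one-pass continuations already suffices for assembling a model.

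## 3 Preliminaries

We use the setting of [7], which we recall in this section.

**TGDs.** A *fact* has the form $R(\vec t)$, where $\vec t$ consists of constants and labeled nulls. It is a *base fact* if it contains no nulls, and a *base instance* is a finite set of base facts. A *TGD* is a formula $\tau=\forall\vec x\,[\beta\to\exists\vec y\ \eta]$, where $\beta$ and $\eta$ are conjunctions of atoms over variables and constants, and $\vec x$ are the variables of $\beta$. We treat conjunctions as sets. The TGD is *full* if $\vec y$ is empty, and it is *guarded* if some atom of $\beta$, called a *guard*, contains all of $\vec x$. In *head-normal form*, a full TGD has one head atom, and each head atom of a non-full TGD contains a variable of $\vec y$. A *Datalog rule* is a full TGD with one head atom.

Throughout, $I$ is a base instance and $\Sigma$ is a finite set of GTGDs in head-normal form. We write $I,\Sigma\models F$ if $F$ belongs to every set of facts that contains $I$ and satisfies $\Sigma$.

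As usual for the chase, these sets may be infinite. Allowing only finite sets gives the same notion. Indeed, the conjunction of $I$, $\Sigma$, $\neg F$, and the inequalities between their distinct constants is expressible in the guarded negation fragment, where every satisfiable sentence has a finite model [5; 4, Section 2]. This remark only reconciles the two conventions, and our proofs do not use it.

**Guarded Facts and Triggers.** A fact $F$ is *guarded by* a fact $G$ if each term of $F$ occurs in $G$ or is a constant of $\Sigma$. This relation is reflexive and transitive. A fact is guarded by a set of facts if it is guarded by some member of the set.

A *trigger* in a set of facts $B$ is a pair $(\tau,\sigma)$, where $\tau=\forall\vec x\,[\beta\to\exists\vec y\ \eta]\in\Sigma$ and $\sigma$ is a substitution on $\vec x$ with $\sigma(\beta)\subseteq B$. Its *guard fact* is the image under $\sigma$ of a fixed guard of $\tau$. The guard fact belongs to $B$, and it guards every fact whose terms are among $\sigma(\vec x)$ and the constants of $\Sigma$.

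**Chase Trees.** A *chase tree* $T$ is a finite rooted tree with a finite set of facts $T(v)$ at each vertex $v$. One vertex is the *focus* (called "recently updated" in [7]). We consider the following steps at the focus $v$.

- A *full chase step* takes a trigger $(\tau,\sigma)$ in $T(v)$ with $\tau$ full, and it adds $\sigma(\eta)$ to $v$. The focus stays at $v$.
- A *non-full chase step* takes a trigger $(\tau,\sigma)$ in $T(v)$ with $\tau$ non-full, and it extends $\sigma$ to $\sigma'$ by mapping $\vec y$ to distinct nulls not occurring in $T$. It creates a child of $v$ that holds $\sigma'(\eta)$ and inherits all facts of $T(v)$ guarded by $\sigma'(\eta)$. The child becomes the focus.
- A *propagation step* adds to the parent $u$ of $v$ one fact of $T(v)\setminus T(u)$ that is guarded by $T(u)$. The parent becomes the focus.

As in the examples and proofs of [7], propagation counts as applicable only if the fact is new to the parent. Otherwise, any inherited fact would block all chase steps in the following definition.

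**Definition 3.1** ([7, Definition 4.1]). A *one-pass sequence* for $I$ and $\Sigma$ is a finite sequence $T_0,\dots,T_n$ of chase trees such that

- $T_0$ consists of a root holding $I$,
- each further tree is obtained from its predecessor by one of the steps above, and
- a chase step is used only when no propagation step is applicable.

The sequence is a *one-pass proof* of each fact occurring in $T_n$.

## 4 Completeness of the One-Pass Chase

Our goal is the following result. It contains Theorem 4.2 of [7], which provides a separate one-pass proof for each entailed base fact.

**Theorem 4.1.** *For each base instance $I$ and each finite set $\Sigma$ of GTGDs in head-normal form, there is a one-pass sequence whose last tree holds at its root every base fact $F$ with $I,\Sigma\models F$.*

The proof uses sequences that cannot make further progress at their focus.

**Definition 4.2.** Let $\pi$ be a one-pass sequence. The *focus* of $\pi$ is the focus of its last tree, and $B(\pi)$ is the set of facts held there. An *extension* of $\pi$ is a one-pass sequence that has $\pi$ as a prefix, possibly $\pi$ itself. A vertex of the last tree is *frozen* in $\pi$ if no extension of $\pi$ adds a new fact to it. Finally, $\pi$ is *exhausted* if its focus and the parent of its focus, if there is one, are both frozen.

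A vertex frozen in $\pi$ is also frozen in every extension of $\pi$. We show that any exhausted sequence whose focus is the root satisfies Theorem 4.1. Example 4.3 illustrates the argument.

**Example 4.3.** Let $I=\{A(a)\}$, and let $\Sigma$ consist of the following GTGDs.

$$A(x)\to\exists y\ R(x,y)\tag{1}$$
$$R(x,z)\to A(z)\tag{2}$$
$$R(x,z)\to P(x)\tag{3}$$
$$R(x,z)\wedge P(z)\to Q(x)\tag{4}$$

We create a child of the root by (1), derive $P(a)$ by (3), and must then return to the root. We next create a second child, with fact $R(a,n)$. There we derive $A(n)$, obtain $P(n)$ from a grandchild, derive $Q(a)$, and return again. The root now holds $B_0=\{A(a),P(a),Q(a)\}$. It is frozen, because the only other fact it guards is $R(a,a)$, and every derived $R$-fact contains a null.

To see that no entailed base fact is missing, we apply (1) once more and continue until the new child is frozen. The child then holds

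$$B_1=B_0\cup\{R(a,m_1),A(m_1),P(m_1),Q(m_1)\}.$$

We are never forced to leave this child, since doing so would add a fact to the frozen root. Applying (1) to $A(m_1)$ gives an analogous set $B_2$ over $m_1$ and $m_2$, and so on. The union of these sets is an infinite $R$-chain that satisfies $\Sigma$ and has no base facts outside $B_0$.

In general, a set has several triggers, and we use a separate extension for each of them. These extensions are never merged into one sequence. They serve only to supply the pieces of a model.

Theorem 4.1 yields the criterion through which [7] proves its algorithms correct. A *Datalog rewriting* of $\Sigma$ is a finite set of Datalog rules that entails the same base facts as $\Sigma$ on every base instance. A *root loop with output $F$* is a segment $T_i,\dots,T_j$ of a one-pass sequence that begins with a non-full chase step at the root $r$ and ends by propagating $F$ to $r$.

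**Proposition 4.4** ([7, Proposition 4.7]). *A finite set $\Sigma'$ of Datalog rules is a Datalog rewriting of $\Sigma$ provided that*

1. *$\Sigma$ entails $\Sigma'$,*
2. *$\Sigma'$ entails the Datalog rules of $\Sigma$, and*
3. *for every base instance, the output of every root loop $T_i,\dots,T_j$ can be obtained from $T_i(r)$ by one application of a rule of $\Sigma'$.*

## 5 Conclusion

Completeness of the one-pass chase follows from two observations: a vertex can hold only finitely many facts, and a child agrees with its frozen parent. The obligation to propagate eagerly is then no obstacle, because a frozen parent can receive nothing. It would be interesting to see whether the same approach shortens the proofs for the variants in [2] and [10].

## A Proofs for Section 4: Completeness of the One-Pass Chase

### A.1 Proof of Theorem 4.1: A Model from Exhausted Sequences

Fix $I$ and $\Sigma$. Lemma A.1 shows that exhausted sequences exist, and Lemma A.2 shows that they provide what each trigger requires.

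**Lemma A.1.** *Let $\pi$ be a one-pass sequence whose focus $v$ is the root or has a frozen parent. Then $\pi$ has an exhausted extension $\pi'$ with focus $v$ such that every fact of $B(\pi')$ is guarded by $B(\pi)$.*

*Proof.* A fact added to an existing vertex is guarded by a fact already there. This holds by definition for a propagation step, and the guard fact witnesses it for a full chase step. By transitivity, all facts at $v$ in any extension of $\pi$ are guarded by $B(\pi)$. There are only finitely many such facts over the relations of $I$ and $\Sigma$.

Among the extensions of $\pi$ that end with the largest number of facts at $v$, let $\pi'$ be a shortest one. Either $\pi'=\pi$ or the last step of $\pi'$ adds a fact to $v$, so the focus of $\pi'$ is $v$. Vertex $v$ is frozen in $\pi'$ by maximality, and its parent, if any, remains frozen. ∎

**Lemma A.2.** *Let $\pi$ be exhausted, let $B=B(\pi)$, and let $(\tau,\sigma)$ be a trigger in $B$, where $\tau=\forall\vec x\,[\beta\to\exists\vec y\ \eta]$.*

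1. *If $\tau$ is full, then $\sigma(\eta)\subseteq B$.*
2. *If $\tau$ is non-full, let $\sigma'$ extend $\sigma$ by mapping $\vec y$ bijectively to a set $N$ of nulls not occurring in $\pi$. Then there is an exhausted sequence $\pi'$ such that $C=B(\pi')$ contains $\sigma'(\eta)$ and satisfies the following property:*

> (◊) *Each fact $F$ that is guarded by $C$ and contains no null of $N$ is guarded by $B$, and $F\in B$ if and only if $F\in C$.*

*Proof.* Let $v$ be the focus of $\pi$. No propagation step is applicable, because $v$ is the root or has a frozen parent. Hence the chase step with $(\tau,\sigma)$ gives an extension of $\pi$. Claim 1 follows since $v$ is frozen.

For Claim 2, perform this step using $\sigma'$. It creates a child $v'$ of the frozen vertex $v$, so Lemma A.1 gives an exhausted extension $\pi'$ with focus $v'$. The set $C=B(\pi')$ contains $\sigma'(\eta)$. The initial facts of $v'$ are guarded by $\sigma'(\eta)$, and by Lemma A.1 so are all facts of $C$.

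Now let $F$ be as in (◊). By transitivity, $F$ is guarded by $\sigma'(\eta)$. Since $F$ contains no null of $N$, its terms are among $\sigma(\vec x)$ and the constants of $\Sigma$. Thus $F$ is guarded by the guard fact of the trigger, and so by $B$. If $F\in B$, then $v'$ inherited $F$, so $F\in C$. If $F\in C\setminus B$, then we could extend $\pi'$ by propagating $F$ to $v$, which is impossible since $v$ is frozen. ∎

*Proof of Theorem 4.1.* Lemma A.1, applied to the sequence consisting of $T_0$ alone, gives an exhausted sequence $\pi_0$ whose focus is the root. Let $B_0=B(\pi_0)$, so $I\subseteq B_0$. It suffices to construct a set $M\supseteq B_0$ that satisfies $\Sigma$ and has no base facts outside $B_0$. Every entailed base fact then belongs to $M$, and hence to $B_0$.

We build a possibly infinite list $B_0,B_1,\dots$, where each $B_k$ equals $B(\pi_k)$ for some exhausted $\pi_k$. We process the sets in the order in which they are listed. To process $B_k$, we consider each trigger in $B_k$ with a non-full TGD in turn. We choose nulls $N$ that occur neither in $\pi_k$ nor in any set listed so far, and we append the set $C$ given by Lemma A.2. Each set has finitely many triggers, so every listed set is eventually processed.

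Let $M$ be the union of the list. By (◊), each base fact of an appended set $C$ already belongs to the earlier set $B_k$. Thus all base facts of $M$ belong to $B_0$.

We next show that the construction preserves the following invariant:

> (♦) If a fact belongs to some listed set and is guarded by a listed set $B_j$, then it belongs to $B_j$.

This is trivial when only $B_0$ is listed. Appending $C$ while processing $B_k$ creates two nontrivial cases. In both, the fact $F$ contains no null of $N$, because these nulls do not occur in earlier sets.

- Fact $F$ belongs to an earlier set and is guarded by $C$. Then $F$ is guarded by $B_k$ by (◊), so $F\in B_k$ by (♦), and so $F\in C$ by (◊).
- Fact $F$ belongs to $C$ and is guarded by an earlier set $B_j$. Then $F\in B_k$ by (◊), and so $F\in B_j$ by (♦).

Since (♦) involves only two sets at a time, it holds for the entire list.

Finally, consider any trigger $(\tau,\sigma)$ in $M$. Its guard fact belongs to some $B_j$ and guards each fact of $\sigma(\beta)$, so (♦) gives $\sigma(\beta)\subseteq B_j$. If $\tau$ is full, then $\sigma(\eta)\subseteq B_j$ by Lemma A.2. Otherwise, processing $B_j$ appended a set containing $\sigma'(\eta)$ for some extension $\sigma'$ of $\sigma$. Hence $M$ satisfies $\Sigma$. ∎

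### A.2 Proof of Proposition 4.4: The Rewriting Criterion

By the first condition, $I,\Sigma'\models F$ implies $I,\Sigma\models F$. For the converse, take the sequence from Theorem 4.1. Its root starts with $I$, and it gains facts only by full chase steps and as outputs of root loops. By the second and third conditions, respectively, each such fact follows from $\Sigma'$ and the facts previously at the root. By induction, $I$ and $\Sigma'$ entail all facts at the root, and these include every base fact entailed by $I$ and $\Sigma$. ∎
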